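\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, xcolor, a4wide}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\eqdef}{:=}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\pol}[1]{\mathsf{#1}}
\newcommand{\ZG}{\pol{Z}_G}
\newcommand{\Dh}{\pol{D}_{\b{h}}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\SC}{\mathbb{SC}}
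\newcommand{\cliques}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}

\title{Deformed graphical zonotopes via $0/1$ vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the irredundant description of the deformation cone of a graphical zonotope, due to Padrol, Pilaud and Poullot.
After M\"obius inversion, the equations delete the coordinates indexed by non-cliques, and the normals of the inequalities become $0/1$ vectors on a hyperplane that misses the origin.
Irredundancy follows because no vertex of a cube is a convex combination of the others.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G = (V,E)$ be a finite simple graph with $V \ne \varnothing$, and let $(\b{e}_v)_{v \in V}$ be the standard basis of~$\R^V$.
Summing one segment per edge gives the \defn{graphical zonotope} $\ZG \eqdef \sum_{\{u,v\} \in E} [\b{e}_u, \b{e}_v]$.
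The Minkowski summands of its dilates form its \defn{deformation cone}~$\DC(\ZG)$.
For the complete graph, these summands are the \defn{deformed permutahedra}, which correspond to submodular functions~\cite{Edmonds, Postnikov}.

Padrol, Pilaud and Poullot found an irredundant description of~$\DC(\ZG)$ for every graph~\cite[Thm.~2.6]{PPP}.
Besides a normalization, it has one equation for each non-clique, and one inequality for each edge together with a set of common neighbors of its endpoints.
Their proof has four stages.
It derives a redundant description from the wall-crossing relations of a triangulated braid fan.
It finds the linear span by matching two bounds on its dimension, one of which relies on the basis of simplices of~\cite{ABD}.
It discards inequalities by an induction.
Finally, it builds a separating vector for each remaining inequality, as a sum of three auxiliary vectors that are tested against four kinds of constraints.
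Some parts of the result have been reached in other ways: the dimension by Sanyal and Yu (as reported in~\cite{PPP}), the basis of simplices for all hypergraphic polytopes in~\cite{PPP-hypergraphic}, and the triangle-free case by means of edge lengths in~\cite{Poullot}.
We know of no other proof of the full theorem.

This note proves the full theorem (Theorem~\ref{thm:main}) with a single change of coordinates.
The redundant description follows from the definition of a Minkowski summand and the greedy algorithm.
In M\"obius coordinates, its equations just delete the coordinates of the non-cliques, and its inequalities have $0/1$ coefficients.
After the deletion, some of these inequalities are identical.
Once the repetitions are removed, all of them define facets, for the general reason that $0/1$ vectors are in convex position.
This replaces the dimension count, the induction and the separating vectors.

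The tools are not new.
The M\"obius form of the submodular inequalities appears in~\cite{ChateauneufJaffray}, \cite[Thm.~9]{KVV} and~\cite[Thm.~2.4]{JR}.
The closest precedent is~\cite[Thm.~3.1]{JR}, where Jochemko and Ravichandran prove irredundancy for the complete graph by comparing coefficients in these coordinates.
Our treatment of the equations adapts the M\"obius inversion proof of the Hammersley--Clifford theorem~\cite{Grimmett}.
The idea of proving convex position by a M\"obius transform to $0/1$ vectors was used by Hemmecke, Lindner and Studen\'y for the imsets of Bayesian networks~\cite{HLS}.
Our contribution is to observe that these ideas together settle the case of an arbitrary graph.

Section~\ref{sec:preliminaries} contains the lemma on $0/1$ vectors (Section~\ref{subsec:cones}) and the classical description of deformed permutahedra (Section~\ref{subsec:permutahedra}).
Section~\ref{sec:graphical} gives the redundant description (Section~\ref{subsec:redundant}), the equations (Section~\ref{subsec:equations}) and the facets (Section~\ref{subsec:facets}), and then recovers two further results of~\cite{PPP} (Section~\ref{subsec:consequences}).

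\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Cones with $0/1$ normals}
\label{subsec:cones}

Standard facts on polyhedra, including Farkas' lemma, can be found in~\cite{Ziegler}.

\begin{lemma}
\label{lem:cube}
Let $A \subseteq \{0,1\}^d$, and suppose that some $\b{z} \in \R^d$ satisfies $\dotprod{\b{a}}{\b{z}} = 1$ for all~$\b{a} \in A$.
Then the inequalities $\dotprod{\b{a}}{\b{y}} \ge 0$ for $\b{a} \in A$ define a full-dimensional cone, and none of them is redundant.
They are therefore in bijection with the facets of this cone.
\end{lemma}

\begin{proof}
The point $\b{z}$ is interior to the cone.
If the inequality of~$\b{a}$ followed from the others, Farkas' lemma would give $\b{a} = \sum_{\b{b} \in A \ssm \{\b{a}\}} \lambda_{\b{b}} \, \b{b}$ with all $\lambda_{\b{b}} \ge 0$.
Pairing with~$\b{z}$ yields $\sum \lambda_{\b{b}} = 1$.
But a vertex of the cube $[0,1]^d$ is not a convex combination of other vertices.
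\end{proof}

\subsection{Deformed permutahedra}
\label{subsec:permutahedra}

A polytope $\pol{Q}$ is a \defn{deformation} of a polytope~$\pol{P}$ if $\pol{Q} + \pol{R} = \lambda \pol{P}$ for some polytope~$\pol{R}$ and some $\lambda > 0$.
An equivalent standard definition~\cite{Shephard} asks that the normal fan of~$\pol{Q}$ coarsen that of~$\pol{P}$: for each maximal normal cone of~$\pol{P}$, a single point of~$\pol{Q}$ maximizes all the linear forms in that cone.
We write $\DC(\pol{P})$ for the cone of deformations of~$\pol{P}$, under Minkowski sum and dilation.

We keep the coordinates of~\cite{PPP}.
For $S \subseteq V$, let $\b{\iota}_S \eqdef \sum_{v \in S} \b{e}_v - \sum_{v \notin S} \b{e}_v$.
A polytope $\pol{Q} \subset \R^V$ has a \defn{height vector} $\b{h}(\pol{Q}) \in \R^{2^V}$, and a vector $\b{h} \in \R^{2^V}$ defines a polyhedron~$\Dh$, by
\[
\b{h}(\pol{Q})_S \eqdef \max_{\b{x} \in \pol{Q}} \, \dotprod{\b{\iota}_S}{\b{x}}
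\qquad\text{and}\qquad
\Dh \eqdef \set{\b{x} \in \R^V}{\dotprod{\b{\iota}_S}{\b{x}} \le \b{h}_S \text{ for all } S \subseteq V}.
\]
The map $\pol{Q} \mapsto \b{h}(\pol{Q})$ respects sums and dilations.
For distinct $u,v \in V$ and $S \subseteq V \ssm \{u,v\}$, set
\[
\ell_{uv}^S(\b{h}) \eqdef \tfrac12 \big( \b{h}_{S \cup \{u\}} + \b{h}_{S \cup \{v\}} - \b{h}_S - \b{h}_{S \cup \{u,v\}} \big).
\]
The \defn{submodular cone} $\SC$ consists of the vectors~$\b{h}$ with $\b{h}_\varnothing = -\b{h}_V$ and all $\ell_{uv}^S(\b{h}) \ge 0$.

Recall that the deformed permutahedra are the deformations of~$\pol{Z}_{K_V}$, where $K_V$ is the complete graph on~$V$.
The next statement is classical.
We include the usual greedy proof for completeness.

\begin{proposition}[\cite{Edmonds, Shapley, Postnikov}]
\label{prop:greedy}
The maps $\pol{Q} \mapsto \b{h}(\pol{Q})$ and $\b{h} \mapsto \Dh$ are inverse bijections between the deformed permutahedra and~$\SC$.
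\end{proposition}

\begin{proof}
The maximal normal cones of~$\pol{Z}_{K_V}$ are $\pol{C}_\sigma \eqdef \set{\b{c}}{\b{c}_{v_1} \ge \dots \ge \b{c}_{v_n}}$ for the orderings $\sigma = v_1 \cdots v_n$ of~$V$.
The cone $\pol{C}_\sigma$ is positively spanned by the vectors $\b{\iota}_{S_i}$, where $S_i \eqdef \{v_1, \dots, v_i\}$ for $0 \le i \le n$.
If $\b{h}_\varnothing = -\b{h}_V$, exactly one point~$\b{p}_\sigma$ satisfies $\dotprod{\b{\iota}_{S_i}}{\b{p}_\sigma} = \b{h}_{S_i}$ for all~$i$, and its $v_i$-coordinate is $(\b{h}_{S_i} - \b{h}_{S_{i-1}})/2$.
If $\sigma$ begins with the elements of~$S$ followed by~$uv$, and $\tau$ is obtained by swapping $u$ and~$v$, then
\begin{equation}
\label{eq:swap}
\b{p}_\sigma - \b{p}_\tau = \ell_{uv}^S(\b{h}) \, (\b{e}_u - \b{e}_v).
\end{equation}

Let $\pol{Q}$ be a deformed permutahedron and $\b{h} = \b{h}(\pol{Q})$.
For each~$\sigma$, one point of~$\pol{Q}$ maximizes all the forms in~$\pol{C}_\sigma$, including $\b{\iota}_V$ and $\b{\iota}_\varnothing = -\b{\iota}_V$.
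Hence $\b{h}_\varnothing = -\b{h}_V$, and this point is~$\b{p}_\sigma$.
Pairing~\eqref{eq:swap} with $\b{\iota}_{S \cup \{u\}} \in \pol{C}_\sigma$ gives $\ell_{uv}^S(\b{h}) \ge 0$, so $\b{h} \in \SC$.
Moreover $\pol{Q} \subseteq \Dh$, and every $\b{c} \in \pol{C}_\sigma$ is maximized over~$\Dh$ at $\b{p}_\sigma \in \pol{Q}$, because each $\b{\iota}_{S_i}$ is.
Thus $\pol{Q} = \Dh$.

Conversely, let $\b{h} \in \SC$, and let $\pol{Q}$ be the convex hull of all the points~$\b{p}_\tau$.
Let $\b{c} \in \pol{C}_\sigma$.
Any ordering~$\tau$ can be sorted into~$\sigma$ by swapping consecutive elements that are out of order, and by~\eqref{eq:swap} no such swap decreases $\dotprod{\b{c}}{\b{p}_\tau}$.
So $\b{p}_\sigma$ maximizes $\b{c}$ over~$\pol{Q}$.
Hence $\pol{Q}$ is a deformed permutahedron, and taking $\b{c} = \b{\iota}_{S_i}$ for all $\sigma$ and~$i$ gives $\b{h}(\pol{Q}) = \b{h}$.
\end{proof}

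\section{Graphical deformation cones}
\label{sec:graphical}

Fix a graph $G = (V,E)$, and let $N(v)$ be the set of neighbors of a vertex~$v$.
A \defn{non-edge} is a pair in $\binom{V}{2} \ssm E$.
A subset of~$V$ is a \defn{non-clique} if it contains a non-edge, and a \defn{clique} otherwise.
Let $\cliques$ be the set of non-empty cliques.

\subsection{A redundant description}
\label{subsec:redundant}

Since $\ZG$ is a summand of~$\pol{Z}_{K_V}$, its deformations are deformed permutahedra.
By Proposition~\ref{prop:greedy}, we may identify them with their height vectors in~$\SC$.

\begin{lemma}
\label{lem:redundant}
For $\b{h} \in \SC$, the polytope $\Dh$ is a deformation of~$\ZG$ if and only if $\ell_{uv}^S(\b{h}) = 0$ for all non-edges $\{u,v\}$ and all $S \subseteq V \ssm \{u,v\}$.
\end{lemma}

\begin{proof}
The height of $[\b{e}_a, \b{e}_b]$ at~$S$ is $1$ if $S$ meets $\{a,b\}$, and $-1$ otherwise.
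On this height vector, $\ell_{uv}^S$ is $1$ if $\{u,v\} = \{a,b\}$, and $0$ otherwise.
Hence $\ell_{uv}^S(\b{h}(\ZG))$ is $1$ for edges and $0$ for non-edges.
By Proposition~\ref{prop:greedy}, $\Dh$ is a summand of $\lambda \ZG$ if and only if $\lambda \b{h}(\ZG) - \b{h} \in \SC$.
This says that $\ell_{uv}^S(\b{h}) \le \lambda$ for edges, which holds for large~$\lambda$, and that $\ell_{uv}^S(\b{h}) \le 0$ for non-edges.
\end{proof}

\subsection{The equations in M\"obius coordinates}
\label{subsec:equations}

Define new coordinates $(\b{y}_K)_{K \subseteq V}$ on~$\R^{2^V}$ by
\[
\b{h}_S = -2 \sum_{K \subseteq S} \b{y}_K \qquad \text{for all } S \subseteq V.
\]
This substitution is triangular with respect to inclusion, and so it is invertible.
A subset of $S \cup \{u,v\}$ contains both $u$ and~$v$ exactly when it lies in neither $S \cup \{u\}$ nor $S \cup \{v\}$.
Inclusion--exclusion therefore gives
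\begin{equation}
\label{eq:key}
\ell_{uv}^S(\b{h}) = \sum_{\{u,v\} \,\subseteq\, K \,\subseteq\, S \cup \{u,v\}} \b{y}_K .
\end{equation}

Let $W \subseteq \R^{2^V}$ be the subspace defined by $\b{h}_\varnothing = -\b{h}_V$ and all the equations of Lemma~\ref{lem:redundant}.
In each non-clique~$T$, choose an arbitrary non-edge~$\{u,v\}$, and call $\ell_{uv}^{T \ssm \{u,v\}}(\b{h}) = 0$ the \defn{chosen equation} of~$T$.

\begin{lemma}
\label{lem:equations}
The chosen equations and $\b{h}_\varnothing = -\b{h}_V$ are linearly independent and define~$W$.
On~$W$, we have $\b{y}_T = 0$ for every non-clique~$T$, and $\b{h} \mapsto (\b{y}_K)_{K \in \cliques}$ is an isomorphism $W \to \R^{\cliques}$.
\end{lemma}

\begin{proof}
When $\{u,v\}$ is a non-edge, only non-cliques occur in~\eqref{eq:key}.
In particular, the chosen equation of~$T$ involves $\b{y}_T$, with coefficient~$1$, and otherwise only non-cliques strictly contained in~$T$.
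The chosen equations thus form a square unitriangular system in the non-clique coordinates.
So they are independent and equivalent to the vanishing of these coordinates, which in turn implies all the equations of Lemma~\ref{lem:redundant}.
The equation $\b{h}_\varnothing = -\b{h}_V$ reads $2\b{y}_\varnothing = -\sum_{K \ne \varnothing} \b{y}_K$.
It determines~$\b{y}_\varnothing$, which occurs in no other equation.
\end{proof}

\subsection{The facets as $0/1$ vectors}
\label{subsec:facets}

We can now prove the theorem of Padrol, Pilaud and Poullot.

\begin{theorem}[{\cite[Thm.~2.6]{PPP}}]
\label{thm:main}
For every graph~$G$, the map $\b{h} \mapsto \Dh$ is a linear isomorphism onto $\DC(\ZG)$ from the cone of vectors $\b{h} \in \R^{2^V}$ such that
\begin{itemize}
\item $\b{h}_\varnothing = -\b{h}_V$,
\item $\b{h}_{T \ssm \{u\}} + \b{h}_{T \ssm \{v\}} = \b{h}_T + \b{h}_{T \ssm \{u,v\}}$ for every non-clique~$T$, with one arbitrarily chosen non-edge $\{u,v\} \subseteq T$,
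\item $\b{h}_{S \cup \{u\}} + \b{h}_{S \cup \{v\}} \ge \b{h}_S + \b{h}_{S \cup \{u,v\}}$ for every edge $\{u,v\}$ and every $S \subseteq N(u) \cap N(v)$.
\end{itemize}
This description is irredundant: the equations are linearly independent and define the linear span of the cone, and the inequalities are in bijection with its facets.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:equations}, the listed equations are independent and define $W \cong \R^{\cliques}$.
By Lemma~\ref{lem:redundant}, $\DC(\ZG)$ is cut out of~$W$ by the inequalities $\ell_{uv}^S \ge 0$ for $\{u,v\} \in E$ and $S \subseteq V \ssm \{u,v\}$.
By~\eqref{eq:key}, the coefficient vector of $\ell_{uv}^S$ on~$\R^{\cliques}$ is the indicator vector of the family
\[
\cliques_{uv}^S \eqdef \set{K \in \cliques}{\{u,v\} \subseteq K \subseteq S \cup \{u,v\}}.
\]

In a clique containing $u$ and~$v$, all other vertices are common neighbors of $u$ and~$v$.
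So $\cliques_{uv}^S$ does not change when $S$ is replaced by $S \cap N(u) \cap N(v)$, and the listed inequalities suffice.

For $S \subseteq N(u) \cap N(v)$, the only edge in~$\cliques_{uv}^S$ is $\{u,v\}$, and its triangles are the sets $\{u,v,s\}$ with $s \in S$.
The listed inequalities thus have pairwise distinct $0/1$ coefficient vectors, and each has scalar product~$1$ with the indicator vector of $E \subseteq \cliques$.
By Lemma~\ref{lem:cube}, the cone spans~$W$ and these inequalities are in bijection with its facets.
\end{proof}

\begin{corollary}
The cone $\DC(\ZG)$ has dimension $|\cliques|$ and has $\sum_{\{u,v\} \in E} 2^{|N(u) \cap N(v)|}$ facets.
\end{corollary}

\begin{example}
Let $G$ consist of the triangles $123$ and~$124$, glued along the edge~$12$.
The chosen equations delete $\b{y}_{34}$, $\b{y}_{134}$, $\b{y}_{234}$ and~$\b{y}_{1234}$, and the cone has dimension~$11$.
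The edge~$12$ gives four facets, defined by the forms
\[
\b{y}_{12}, \qquad \b{y}_{12} + \b{y}_{123}, \qquad \b{y}_{12} + \b{y}_{124}, \qquad \b{y}_{12} + \b{y}_{123} + \b{y}_{124}.
\]
Each of the other four edges~$e$ lies in a single triangle~$t$, and gives the two forms $\b{y}_e$ and $\b{y}_e + \b{y}_t$.
\end{example}

\subsection{The clique basis and simplicial cones}
\label{subsec:consequences}

Two further results of~\cite{PPP} can be read from the same coordinates.
Neither was needed for Theorem~\ref{thm:main}.

\begin{corollary}
The simplices $\triangle_K \eqdef \conv\set{\b{e}_v}{v \in K}$ for $K \in \cliques$ form a basis of the linear span of~$\DC(\ZG)$.
\end{corollary}

\begin{proof}
The simplex $\nabla_K \eqdef \conv\set{-\b{e}_v}{v \in K}$ is a deformed permutahedron, since all the forms in~$\pol{C}_\sigma$ are maximized at $-\b{e}_v$, where $v$ is the last element of~$K$ in~$\sigma$.
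Its height at~$S$ is $-1$ if $K \subseteq S$, and $1$ otherwise.
So its only non-zero coordinates are $\b{y}_K = 1$ and $\b{y}_\varnothing = -1/2$.
For $K \in \cliques$, these simplices therefore lie in~$\DC(\ZG)$ and form the standard basis of $W \cong \R^{\cliques}$.
As $\ZG$ is centrally symmetric, the map $\b{x} \mapsto -\b{x}$ induces a linear automorphism of~$\DC(\ZG)$, which sends $\nabla_K$ to~$\triangle_K$.
\end{proof}

\begin{corollary}
Modulo its lineality, $\DC(\ZG)$ is simplicial exactly when $G$ has no triangle.
\end{corollary}

\begin{proof}
A full-dimensional cone is simplicial modulo its lineality if and only if its facet normals are linearly independent.
If $G$ has no triangle, the facets are defined by the coordinates $\b{y}_e$ for $e \in E$.
If $\{u,v,w\}$ is a triangle, then
$\ell_{uv}^{\{w\}} - \ell_{uv}^\varnothing = \b{y}_{\{u,v,w\}} = \ell_{uw}^{\{v\}} - \ell_{uw}^\varnothing$
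gives a dependence among four facet normals.
\end{proof}

\begin{thebibliography}{KVV10}

\bibitem[ABD10]{ABD}
F.~Ardila, C.~Benedetti, and J.~Doker.
Matroid polytopes and their volumes.
\emph{Discrete Comput. Geom.}, 43(4):841--854, 2010.

\bibitem[CJ89]{ChateauneufJaffray}
A.~Chateauneuf and J.-Y.~Jaffray.
Some characterizations of lower probabilities and other monotone capacities through the use of M\"obius inversion.
\emph{Math. Social Sci.}, 17(3):263--283, 1989.

\bibitem[Edm70]{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[Gri73]{Grimmett}
G.~R.~Grimmett.
A theorem about random fields.
\emph{Bull. London Math. Soc.}, 5:81--84, 1973.

\bibitem[HLS10]{HLS}
R.~Hemmecke, S.~Lindner, and M.~Studen\'y.
Learning restricted Bayesian network structures.
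Preprint, arXiv:1011.6664, 2010.

\bibitem[JR22]{JR}
K.~Jochemko and M.~Ravichandran.
Generalized permutahedra: Minkowski linear functionals and Ehrhart positivity.
\emph{Mathematika}, 68(1):217--236, 2022. arXiv:1909.08448.

\bibitem[KVV10]{KVV}
J.~Kuipers, D.~Vermeulen, and M.~Voorneveld.
A generalization of the Shapley--Ichiishi result.
\emph{Internat. J. Game Theory}, 39(4):585--602, 2010.

\bibitem[Pos09]{Postnikov}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not. IMRN}, (6):1026--1106, 2009.

\bibitem[Pou24]{Poullot}
G.~Poullot.
Deformation cones of graphical zonotopes for $K_4$-free graphs.
Preprint, arXiv:2404.02669, 2024.

\bibitem[PPP22]{PPP-hypergraphic}
A.~Padrol, V.~Pilaud, and G.~Poullot.
Deformation cones of hypergraphic polytopes.
\emph{S\'em. Lothar. Combin.}, 86B:Art.~72, 2022.

\bibitem[PPP25]{PPP}
A.~Padrol, V.~Pilaud, and G.~Poullot.
Deformed graphical zonotopes.
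\emph{Discrete Comput. Geom.}, 2025. doi:10.1007/s00454-023-00586-x.
Statement numbers refer to arXiv:2111.12422, November 2021.

\bibitem[Sha71]{Shapley}
L.~S.~Shapley.
Cores of convex games.
\emph{Internat. J. Game Theory}, 1:11--26, 1971.

\bibitem[She63]{Shephard}
G.~C.~Shephard.
Decomposable convex polyhedra.
\emph{Mathematika}, 10:89--95, 1963.

\bibitem[Zie95]{Ziegler}
G.~M.~Ziegler.
\emph{Lectures on Polytopes}, volume 152 of \emph{Graduate Texts in Mathematics}.
Springer, 1995.

\end{thebibliography}

\end{document}
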